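# On detecting dependence in broken samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper solves the detection problem for broken samples up to universal constants. Two samples are observed without the links between their records, and the task is to decide whether they are dependent. Bai and Hsing proposed a spectral criterion for this task, and Jiao, Wu and Xu proved that it is exact for a fixed joint law and proportional sample sizes. The criterion can fail when the law varies with the sample sizes, and no general replacement has been known. Following the approach of Shiotani, Hayashi and Koike to lead-lag estimation, we regard the data as a bivariate point process and work with its cross-pair correlation function. For every joint law with a density, all sample sizes and any number $m$ of links, we show that a trimmed spectral criterion gives the order of the optimal error exponent, capped at $m$. This yields necessary and sufficient conditions for both strong and weak detection, with no moment assumptions. We also determine the order of the mutual information between the samples, and obtain sharp thresholds for Gaussian databases of unequal sizes.

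## 1 Introduction

Inference from paired data whose pairing has been lost goes back to DeGroot, Feder and Goel [7]. Such a *broken sample* arises in record linkage, de-anonymization and particle tracking. The links usually cannot be reconstructed, so the first question is whether the two samples show any trace of dependence. The likelihood ratio is a sum over all possible matchings, which makes this question hard to answer directly.

Early studies concerned the correlation of a bivariate normal law [5, 8]. Bai and Hsing [1] gave a spectral condition under which no consistent test exists, and conjectured the converse. More recent work treats Gaussian databases [9, 10, 15, 20] and product distributions [17]. Jiao, Wu and Xu [14] proved the conjecture for a fixed joint law and proportional sample sizes, and settled the Gaussian and Bernoulli models in the proportional regime. Gong, Wu and Xu [11] study a linear model with unknown coefficients.

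The general problem has nevertheless remained open. When the joint law varies with the sample sizes, the tests in [14] require moment conditions, and their guarantees do not match the impossibility results. Even the condition for beating a random guess is recorded as open in [14, Section 2.4]. To our knowledge, the order of the error exponent was not known either.

Our starting point is an idea of Shiotani, Hayashi and Koike [19]. They compare two unmatched series of timestamps through the *cross-pair correlation function* (CPCF), and estimate a lag by maximizing a kernel sum over all cross pairs. We show that a statistic of this kind separates any two joint laws at a rate given by the Hellinger distance between their CPCFs. For testing independence, it misses only one source of information, namely sums that nearly agree between the two samples. Combining the two sources gives a formula for the error exponent.

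Section 2 reviews the Bai–Hsing criterion. Section 3 sets up the point process framework. Section 4 states the new criterion and its consequences, Section 5 applies it to Gaussian databases, and Section 6 discusses what remains. All proofs are in the appendix.

**Notation.** The letters $c,C$ denote positive universal constants. We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The total mass of a measure $Q$ is $|Q|$. The space $L_0^2(\mu)$ consists of the centered functions in $L^2(\mu)$. The operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_{\rm HS}$, and $\preceq$ is the positive semidefinite order. We put $(n)_r=n!/(n-r)!$.

## 2 The Bai–Hsing criterion

Let $\mu,\nu$ be probability measures on standard Borel spaces $\mathcal X,\mathcal Y$, and let $\pi=\mu\otimes\nu$. Let $\mathcal P$ be the set of probability measures $P=\ell\pi$ with marginals $\mu$ and $\nu$. Fix integers $1\le m\le n_2\le n_1$ and put
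$$\kappa=\frac{m}{n_1n_2},\qquad \alpha=\frac{m^2}{n_1n_2}.$$

Draw a uniformly random matching with $m$ edges between $\{1,\dots,n_1\}$ and $\{1,\dots,n_2\}$. For each edge $(i,j)$, draw $(X_i,Y_j)$ from $P$. Draw the unmatched $X_i$ from $\mu$ and the unmatched $Y_j$ from $\nu$, all draws being independent. We observe $X=(X_i)$ and $Y=(Y_j)$, whose joint law is denoted by $\mathbb P_P$. Each sample is i.i.d., and under $\mathbb P_\pi$ the two samples are independent. The model of [1] has $m=n_1=n_2$, and that of [14] has $m=n_2$.

Let $\mathcal E$ be the smallest sum of the two error probabilities for testing $\mathbb P_\pi$ against $\mathbb P_P$. Along a sequence of problems, *strong detection* means $\mathcal E\to0$, and *weak detection* means $\limsup\mathcal E<1$. Define
$$B(P,P')=-\log\int\sqrt{d\mathbb P_P\,d\mathbb P_{P'}},\qquad B=B(P,\pi).$$
We call $B$ the error exponent, in view of Le Cam's inequalities
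$$\tfrac12e^{-2B}\le1-\sqrt{1-e^{-2B}}\le\mathcal E\le e^{-B}.\tag{2.1}$$

For a nonnegative measure $Q\le P$, define the contraction $T_Q:L_0^2(\nu)\to L_0^2(\mu)$ by $\langle\phi,T_Q\psi\rangle=\int\phi(x)\psi(y)\,dQ$. Let $s_1(Q)\ge s_2(Q)\ge\cdots$ be its singular values, and set
$$\Delta(Q)=\sum_{j\ge1}\log\frac1{1-\alpha s_j(Q)^2},$$
with $\Delta(Q)=\infty$ if $T_Q$ is not Hilbert–Schmidt. The maximal correlation of $P$ is $\rho=\|T_P\|$, and its chi-square information is $\chi^2=\|T_P\|_{\rm HS}^2$.

In the models of [1, 14], strong detection is impossible if $\alpha\chi^2=O(1)$ and $\limsup\alpha\rho^2<1$, that is, if $\Delta(P)=O(1)$. The converse holds for fixed $P$ and proportional sizes [14].

When $P$ varies, however, the singular values of $T_P$ cannot decide the question. Take $m=n_1=n_2=n$, and let $P$ be the law of two equal Bernoulli($p$) variables, with $p\le1/2$. Then $\chi^2=\rho=1$ for every $p$. If $np\to\infty$, comparing the numbers of ones achieves strong detection. If $np\to0$, both samples consist of zeros with high probability, so $\mathcal E\to1$.

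## 3 Proposed framework

The point processes $N_1=\sum_i\delta_{X_i}$ and $N_2=\sum_j\delta_{Y_j}$ form a sufficient statistic. A given cross pair is linked with probability $\kappa$, so
$$\mathbb E_P[N_1(dx)N_2(dy)]=n_1n_2\,g(x,y)\,\pi(dx,dy),\qquad g=1+\kappa(\ell-1).$$
Thus $g$ is the CPCF of $(N_1,N_2)$. For $P,P'\in\mathcal P$ with CPCFs $g,g'$, put
$$D(P,P')=n_1n_2\int\big(\sqrt g-\sqrt{g'}\big)^2d\pi,\qquad\Phi=D(P,\pi).$$
Since $(\sqrt{1+u}-1)^2\asymp u^2\wedge|u|$ for $u\ge-1$, we have
$$\Phi\asymp\int\min\{\alpha(\ell-1)^2,\ m|\ell-1|\}\,d\pi\le 2m.\tag{3.1}$$
The bounded part of the CPCF contributes quadratically, and its tall peaks contribute linearly. The same distinction produces the two convergence rates in [19].

Define a kernel, a kernel estimator and a contrast by
$$K_P=1+\frac m{n_2}(\ell-1),\qquad\hat f_P(y)=\frac1{n_1}\sum_iK_P(X_i,y),\qquad\mathcal C(P)=\sum_j\log\hat f_P(Y_j).$$

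**Theorem 3.1.** *For all $P,P'\in\mathcal P$,*
$$\mathbb P_P\big(\mathcal C(P')\ge\mathcal C(P)\big)\le e^{-cD(P,P')}\qquad\text{and}\qquad B(P,P')\ge cD(P,P').$$

Hence the $n_1n_2$ cross pairs are at least as informative, up to a constant, as they would be if they were independent. In particular, let $\hat P$ maximize $\mathcal C$ over $M$ candidates that include $P$. A union bound gives $D(P,\hat P)\lesssim\log(M/\delta)$ with probability at least $1-\delta$.

**Remark 3.1** (Relation to other contrasts). For a translation kernel, $\mathcal C$ is the kernel statistic of [19] with a logarithm inserted between its two sums. The logarithm limits the influence of accidental clusters. Contrasts of this form are also used as pseudo-likelihoods for unpaired points [3, 16].

The next result gives a converse for densities that are bounded below.

**Theorem 3.2.** *If the densities of $P,P'\in\mathcal P$ are at least $\gamma>0$, then $1-e^{-B(P,P')}\lesssim\gamma^{-2}D(P,P')$.*

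The CPCF distance alone does not determine the exponent. In the Bernoulli example, $\Phi\asymp1\wedge np$ stays bounded although $B\to\infty$ when $np\to\infty$. The next section supplies the missing term.

## 4 New criterion

We allow part of $P$ to be discarded, at a price equal to the expected number of links lost:
$$\Psi=\inf_{0\le Q\le P}\big\{m(1-|Q|)+\Delta(Q)\big\}.$$
The choice $Q=P$ gives the Bai–Hsing quantity, and $Q=0$ shows that $\Psi\le m$. Our main result is the following.

**Theorem 4.1.** *For every $P\in\mathcal P$ and all $1\le m\le n_2\le n_1$,*
$$c\Psi\le B\wedge m\le6\Psi.$$

By (2.1), $\mathcal E\le e^{-c\Psi}$ always, and $\mathcal E\ge\frac12e^{-12\Psi}$ whenever $\Psi<m/6$. Some cap on $B$ is needed, since $B$ can be arbitrarily large even for a single pair.

The proof constructs a nearly optimal $Q$ in two steps. It first cuts the CPCF at height 2. It then downweights the points at which the leading singular functions are large. The second step matters only when $\alpha\rho^2$ is close to 1:

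**Proposition 4.1.** *We have $\Psi\wedge1\asymp\Phi\wedge1$ and $\Phi\lesssim\Psi$. If $\alpha\rho^2<1$, then*
$$\Psi\lesssim\Phi\log\frac e{1-\alpha\rho^2}.$$

**Remark 4.1** (Origin of the tools). The second moment calculation in Lemma A.1 extends those of [1, 14] to partial overlap; related bounds for permutation mixtures appear in [12]. Truncation before a second moment calculation is classical [13]. The concentration step for Theorem 3.1 follows the entropy method of [4]. The reweighting in Lemma A.6 is related to the control of leverage scores in [6]. Bounding a Fourier integral by the Brascamp–Lieb inequality, as in Lemma A.4, is an idea from [2, 18].

### 4.1 Detection thresholds

Put $\Phi'=\int(\alpha\ell\wedge m)\,dP$.

**Corollary 4.1.** *Consider any sequence of problems, in which the spaces, the law and the sizes may all vary.*

*(a) $\mathcal E\to1$ if and only if $\Phi\to0$. Weak detection is possible if and only if $\liminf\Phi>0$.*

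*(b) Suppose $m\to\infty$. Strong detection is possible if and only if $\Psi\to\infty$. When $\limsup\alpha\rho^2<1$, this is equivalent to $\Phi'\to\infty$.*

*(c) Suppose $m\to\infty$. Then $\liminf\mathcal E>0$ if and only if $\Phi=O(1)$ and there are measures $Q\le P$ with $1-|Q|=O(1/m)$ and $\limsup\alpha\|T_Q\|^2<1$.*

Part (a) answers the weak detection question in [14]: the relevant quantity is $\Phi$ rather than $\chi^2$. Part (c) is the form of the two Bai–Hsing conditions that is valid for varying laws.

### 4.2 Mutual information

We can also measure how much information survives the loss of the links. Under $\mathbb P_P$, a single cross pair has mutual information $I(X_i;Y_j)=\int g\log g\,d\pi$.

**Theorem 4.2.** *For every $P\in\mathcal P$ and all $1\le m\le n_2\le n_1$,*
$$I(X;Y)\asymp\Psi+n_1n_2\int g\log g\,d\pi.$$

No cap is needed here. The second term is at least $\Phi$. By Proposition 4.1, it follows that $I(X;Y)$ has the same order as $\sum_{i,j}I(X_i;Y_j)$ whenever $\alpha\rho^2$ is bounded away from 1.

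## 5 Gaussian illustration

Let $P$ be the law of two standard Gaussian vectors in $\mathbb R^d$ that are jointly Gaussian with cross-covariance $\rho I_d$, where $0\le\rho<1$. Its maximal correlation is $\rho$. Put $\sigma^2=1-\rho^2$. The thresholds for $m=n_2\asymp n_1$ were found in [14]. The following result allows arbitrary sizes and partial overlap.

**Corollary 5.1.** *Suppose $m\to\infty$.*

*(a) Strong detection is possible if and only if $\Phi'\to\infty$.*

*(b) For fixed $d$, this holds if and only if*
$$\alpha\,\sigma^{-d}\,(\sigma^{-2}\wedge\log m)^{d/2}\to\infty.$$

*(c) Let $N=n_1n_2/m$. Suppose that $\rho\to0$, $\log m/\log N\to\beta\in(0,1)$ and $d\rho^2/\log N\to\tau\in(0,\infty)$. Then $\mathcal E\to0$ if $\tau>\tau^*(\beta)$, and $\mathcal E\to1$ if $\tau<\tau^*(\beta)$, where*
$$\tau^*(\beta)=\begin{cases}1-\beta,&\beta\ge1/3,\\[2pt]2\big(\sqrt{1+\beta}-\sqrt\beta\big)^2,&\beta<1/3.\end{cases}$$

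The untrimmed criterion would suggest the condition $\alpha\sigma^{-2d}\to\infty$ in (b) and the boundary $1-\beta$ in (c). In the model of [14], where $N=n_1$, the true boundary in (c) is strictly higher once $m$ is polynomially smaller than $n_1^{1/3}$. A similar change of shape occurs for sparse normal mixtures [13].

## 6 Concluding remarks

We have characterized when dependence can be detected in a broken sample, and found the order of the capped error exponent and of the mutual information. Kernel sums over cross pairs attain the exponent unless $\alpha\rho^2$ is close to 1. In that case, sums that nearly agree between the samples supply the rest.

Three questions are left open. First, our universal constants are not sharp. Second, for two dependent laws we have a converse to Theorem 3.1 only for densities bounded below, and only at the level of the Hellinger distance. Third, three or more samples need new ideas. If each linked triple consists of uniform bits with even sum, every CPCF equals 1, yet the parity of the grand total is informative when all records are linked.

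## Appendix A Proofs

### A.1 Preliminaries

We use the data processing inequality for $B$ and for the Kullback–Leibler divergence without comment. We also use
$$(\sqrt a-\sqrt b)^2\le\frac{(a-b)^2}{a+b}\le2(\sqrt a-\sqrt b)^2$$
and the Gibbs inequality
$$\mathbb E_{\mathbb Q}U\le{\rm KL}(\mathbb Q\|\mathbb P)+\log\mathbb E_{\mathbb P}e^U.\tag{A.1}$$

The first lemma turns a trimmed measure back into a law with the correct marginals.

**Lemma A.1.** *Let $Q\le P$, $\eta=1-|Q|$ and $\Delta(Q)<\infty$. There is $P'\in\mathcal P$ such that $P'\ge Q/(1+\eta)$ and $L'=d\mathbb P_{P'}/d\mathbb P_\pi$ satisfies $\log\mathbb E_\pi L'^2\le\Delta(Q)$.*

*Proof.* Write the marginals of $P-Q$ as $a\mu$ and $b\nu$, and set
$$P'=\frac{Q+(a(x)+b(y))\pi}{1+\eta}.$$
Its marginals are $\mu$ and $\nu$, and $T_{P'}=T_Q/(1+\eta)$. This operator is Hilbert–Schmidt. Hence the density of $P'$ has an expansion $\ell'=1+\sum_js_j\phi_j\otimes\psi_j$ in $L^2(\pi)$, with orthonormal centered functions and $s_j\le s_j(Q)$.

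Let $\mathbf r=(r_1,r_2,\dots)$ be nonnegative integers with sum $r\le m$, and put $\mathbf r!=\prod_jr_j!$. Let $U_{\mathbf r}$ be the average of all products in which each $\phi_j$ appears $r_j$ times, evaluated at distinct points of the sample $X$. There are $(n_1)_r/\mathbf r!$ such products, and all products are orthonormal. Define $U'_{\mathbf r}$ similarly from the $\psi_j$ and $Y$.

The ratio $L'$ is the average over matchings of $\prod_{(i,j)}\ell'(X_i,Y_j)$. Expanding this product gives
$$L'=\sum_{\mathbf r}\frac{(m)_r}{\mathbf r!}\Big(\prod_js_j^{r_j}\Big)U_{\mathbf r}U'_{\mathbf r}.$$
By orthogonality,
$$\mathbb E_\pi L'^2=\sum_{\mathbf r}\frac{(m)_r^2}{(n_1)_r(n_2)_r}\prod_js_j^{2r_j}\le\sum_{\mathbf r}\prod_j(\alpha s_j^2)^{r_j}\le e^{\Delta(Q)}.\qquad\square$$

Next, put $\ell_1=\ell\wedge(1+1/\kappa)$ and $Q_1=\ell_1\pi$. This corresponds to cutting $g$ at height 2.

**Lemma A.2.** *We have $m(1-|Q_1|)+\alpha\|T_{Q_1}\|_{\rm HS}^2\lesssim\Phi$. Moreover, $\alpha\|T_Q\|_{\rm HS}^2\lesssim1+\Phi$ for all $Q\le Q_1$.*

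*Proof.* The integrand in (3.1) dominates both $m(\ell-\ell_1)$ and $\alpha(\ell_1-1)^2$. The operator $T_{Q_1}$ is a compression of the operator with kernel $\ell_1-1$, which proves the first claim. For the second, $\|T_Q\|_{\rm HS}^2\le\int\ell_1^2\,d\pi\le2+2\int(\ell_1-1)^2d\pi$. $\square$

For $u=(\phi,\psi)\in L_0^2(\mu)\oplus L_0^2(\nu)$, define the quadratic form
$$V_Q(u)=\|u\|^2-2\sqrt\alpha\,\langle\phi,T_Q\psi\rangle.$$
Its infimum over unit vectors is $1-\sqrt\alpha\|T_Q\|$. If $T_Q$ is compact with singular functions $\phi_j,\psi_j$, then $(\phi_j,\pm\psi_j)$ is an eigenvector with eigenvalue $1\mp\sqrt\alpha s_j(Q)$, and all other eigenvalues are 1. With $f=\phi/\sqrt{n_1}$ and $h=\psi/\sqrt{n_2}$, expanding the squares gives
$$\begin{aligned}V_Q(u)={}&(n_1-m)\int f^2d\mu+(n_2-m)\int h^2d\nu\\&+m\int(f-h)^2dQ+m\int(f^2+h^2)\,d(P-Q).\end{aligned}\tag{A.2}$$

**Lemma A.3.** *If $Q'\le Q\le P$, then $V_{Q'}\ge V_Q/2$. If $Q\le(1-w(y))P$ with $0\le w\le1$, then $V_Q(u)\ge\int w\psi^2d\nu$.*

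*Proof.* The first claim follows from (A.2) and $f^2+h^2\ge(f-h)^2/2$. For the second, (A.2) gives
$$V_Q(u)\ge(n_2-m)\int h^2d\nu+m\int wh^2d\nu\ge n_2\int wh^2d\nu.\qquad\square$$

### A.2 Proof of Theorem 3.1

Write $K,\hat f$ and $K',\hat f'$ for the objects attached to $P$ and $P'$. Both kernels are nonnegative and integrate to 1 in either variable.

**Step 1.** We condition on $X$, whose law is the same under both hypotheses. Let $w\ge0$ be a function on $\mathcal Y$, possibly depending on $X$, and put $a_i=\int w(y)\ell(X_i,y)\,\nu(dy)$. The linked indices of $X$ form a uniform subset $S$ of size $m$, independent of $X$. Maclaurin's inequality bounds the average of $\prod_{i\in S}a_i$ by $(n_1^{-1}\sum_ia_i)^m$. Together with the AM–GM inequality, this gives
$$\mathbb E_P\Big[\prod_jw(Y_j)\,\Big|\,X\Big]\le\Big(\int w\,d\nu\Big)^{n_2-m}\Big(\frac1{n_1}\sum_ia_i\Big)^m\le\Big(\int w\hat f\,d\nu\Big)^{n_2}.\tag{A.3}$$

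Put $R=\mathbb E\big(\int\sqrt{\hat f\hat f'}\,d\nu\big)^{n_2}$. Given $X$, each $Y_j$ has density $\hat f$ under $\mathbb P_P$, so $\hat f(Y_j)>0$ almost surely. Markov's inequality and (A.3) with $w=\sqrt{\hat f'/\hat f}\,1_{\{\hat f>0\}}$ give
$$\mathbb P_P(\mathcal C(P')\ge\mathcal C(P))\le R.$$

By Cauchy–Schwarz, the square of the Hellinger affinity between the two conditional laws of $Y$ is at most
$$\mathbb E_P\Big[\prod_jw(Y_j)\,\Big|\,X\Big]\ \mathbb E_{P'}\Big[\prod_jw(Y_j)^{-1}\,\Big|\,X\Big]$$
for any $w>0$. Take $w^2=(\hat f'+\varepsilon)/(\hat f+\varepsilon)$, apply (A.3) to both factors, and let $\varepsilon\downarrow0$. This gives $e^{-B(P,P')}\le R$.

It remains to prove $R\le e^{-cD}$, where $D=D(P,P')$. If $n_1=1$, then $R=1-D/2$. We therefore assume $n_1\ge2$, so that $g,g'\ge1/2$. Put
$$F=n_1\int\frac{(\hat f-\hat f')^2}{1+\hat f+\hat f'}\,d\nu.$$
Since $\hat f$ and $\hat f'$ are probability densities,
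$$R\le\mathbb E\exp\Big(-\frac{n_2}{4n_1}F\Big).\tag{A.4}$$

**Step 2.** We bound the lower tail of $F$. We have $F=\sup_{|\psi|\le1}\sum_ia_\psi(X_i)$, where
$$a_\psi(x)=\int\big\{2\psi(y)(K-K')(x,y)-\psi(y)^2(1+K+K')(x,y)\big\}\,\nu(dy).$$
The supremum is attained at $\psi=(\hat f-\hat f')/(1+\hat f+\hat f')$. For every $|\psi|\le1$,
$$|a_\psi|\le3\int|\psi|(1+K+K')\,d\nu\le9,\qquad a_\psi^2\le27\int\psi^2(1+K+K')\,d\nu.$$
At the maximizer, this gives $\sum_ia_\psi(X_i)^2\le27F$ and $n_1\int a_\psi^2\,d\mu\le81F$.

Let $F^{(i)}$ be obtained by replacing $X_i$ with an independent copy $X_i'$. Then $|F-F^{(i)}|\le18$, and $F-F^{(i)}\le a_\psi(X_i)-a_\psi(X_i')$ at the maximizer for $F$. Hence
$$\sum_i\mathbb E\big[(F-F^{(i)})_+^2\,\big|\,X\big]\le216F.$$

Write ${\rm Ent}(U)=\mathbb E[U\log U]-\mathbb EU\log\mathbb EU$. For bounded i.i.d. variables $W,W'$, Jensen's inequality gives
$${\rm Ent}(e^W)\le{\rm Cov}(W,e^W)\le\mathbb E[(W-W')_+^2e^W].$$
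The entropy of a function of independent variables is at most the sum of its expected entropies in the single variables [4]. Thus, for $0<\lambda\le1$,
$${\rm Ent}(e^{-\lambda F})\le\lambda^2\sum_i\mathbb E\big[(F-F^{(i)})_+^2e^{-\lambda F^{(i)}}\big]\le C\lambda^2\,\mathbb E[Fe^{-\lambda F}]\le C\lambda^2\,\mathbb EF\ \mathbb Ee^{-\lambda F}.$$
The last step holds because $F$ and $e^{-\lambda F}$ are negatively correlated. The function $\lambda^{-1}\log\mathbb Ee^{-\lambda F}$ tends to $-\mathbb EF$ at zero and has derivative ${\rm Ent}(e^{-\lambda F})/(\lambda^2\mathbb Ee^{-\lambda F})$. Integrating, we obtain a universal $c_0\in(0,1/4]$ such that
$$\log\mathbb Ee^{-\lambda F}\le-\lambda\,\mathbb EF/2\qquad(0<\lambda\le c_0).\tag{A.5}$$

**Step 3.** We bound $\mathbb EF$ from below. Fix $y$ and put
$$\delta_i=\frac{(K-K')(X_i,y)}{n_1}=(g-g')(X_i,y),\qquad\omega_i=\frac{(K+K')(X_i,y)}{n_1}\le(g+g')(X_i,y).$$
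For almost every $y$, we have $\mathbb E\delta_i=0$, $|\delta_i|\le\omega_i$ and $\mathbb E\omega_i=2/n_1$. Let $\theta=n_1\mathbb E[\delta_1^2/(1+\omega_1)]$. Let $b_i$ be $\delta_i/(1+\omega_i)$ minus its mean, and put $U=\sum_ib_i$. Independence gives
$$\mathbb E\Big[U\sum_i\delta_i\Big]=\theta,\qquad\mathbb EU^2\le\theta,\qquad\mathbb E[U^2\omega_i]\le\theta\,\mathbb E\omega_i+\mathbb E[b_i^2\omega_i]\le\frac{8\theta}{n_1}.$$
Hence $\mathbb E[U^2(1+\sum_i\omega_i)]\le9\theta$, and Cauchy–Schwarz yields
$$\mathbb E\frac{(\sum_i\delta_i)^2}{1+\sum_i\omega_i}\ge\frac\theta9.$$
Integrating over $y$ and using $g+g'\ge1$, we get
$$\mathbb EF\ge\frac{n_1^2}9\int\frac{(g-g')^2}{1+g+g'}\,d\pi\ge\frac{n_1}{18n_2}D.$$
Now combine (A.4) and (A.5) with $\lambda=c_0n_2/n_1$. $\square$

### A.3 Proof of Theorem 3.2

We may assume $\gamma<1$. Let $P_t=(1-t)P+tP'$, with CPCF $g_t$, expectation $\mathbb E_t$ and likelihood ratio $L_t=d\mathbb P_{P_t}/d\mathbb P_\pi>0$. We bound the Fisher information $\mathcal I_t=\mathbb E_\pi[(\partial_tL_t)^2/L_t]$.

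Let $F$ be a bounded function of $(N_1,N_2)$. Let $G(x,y)$ be its expectation when one of the $m$ linked pairs is fixed at $(x,y)$. A bar denotes the projection in $L^2(\pi)$ onto $L_0^2(\mu)\otimes L_0^2(\nu)$. Since $P$ and $P'$ have the same marginals,
$$\partial_t\mathbb E_tF=m\int G\,d(P'-P)=n_1n_2\int\bar G\,(g'-g)\,d\pi.\tag{A.6}$$

First, Bessel's inequality for the $m$ independent pairs gives $m\int(G-\mathbb E_tF)^2dP_t\le\mathbb E_tF^2$. Write $G-\mathbb E_tF=\bar G+a(x)+b(y)$, with the three terms orthogonal in $L^2(\pi)$. Since $P_t\ge\gamma\pi$,
$$\int(a+b)^2dP_t\le2\int(G-\mathbb E_tF)^2d\pi\le\frac2\gamma\int(G-\mathbb E_tF)^2dP_t.$$
Therefore $m\int\bar G^2dP_t\le6\gamma^{-1}\mathbb E_tF^2$.

Second, write $P_t=\gamma\pi+(1-\gamma)P_*$ with $P_*\in\mathcal P$. The number $M$ of pairs drawn from $P_*$ is binomial with parameters $m$ and $1-\gamma$, and all other points are independent. For $j<m$, let $H_j(x,y)$ be the expectation of $F$ given $M=j$, with one of the other points in each sample fixed at $x$ and $y$. Put $H_m=0$. Comparing binomial probabilities for $m-1$ and $m$ trials gives
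$$G=\mathbb E\Big[\frac{m-M}{m\gamma}H_M\Big].$$
Given $M=j$, the values of $\bar H_j$ at the cross pairs of independent points are orthogonal. Bessel's inequality gives
$$(n_1-j)(n_2-j)\int\bar H_j^2\,d\pi\le\mathbb E_t[F^2\mid M=j].$$
Since $(m-j)/m\le(n_i-j)/n_i$ for $i=1,2$, Jensen's inequality yields $n_1n_2\int\bar G^2d\pi\le\gamma^{-2}\mathbb E_tF^2$.

Adding the two bounds gives $n_1n_2\int\bar G^2g_t\,d\pi\le7\gamma^{-2}\mathbb E_tF^2$. Apply Cauchy–Schwarz in (A.6), and take for $F$ truncations of $\partial_tL_t/L_t$. We obtain
$$\mathcal I_t\le\frac{7n_1n_2}{\gamma^2}\int\frac{(g'-g)^2}{g_t}\,d\pi\le\frac{14\,D(P,P')}{\gamma^2\min(t,1-t)}.$$
The claim follows from
$$2\big(1-e^{-B(P,P')}\big)=\mathbb E_\pi\big(\sqrt{L_1}-\sqrt{L_0}\big)^2\le\Big(\frac12\int_0^1\sqrt{\mathcal I_t}\,dt\Big)^2.\qquad\square$$

### A.4 Proof of Theorem 4.1

We will construct a vector statistic that is spread out under $\mathbb P_\pi$ and concentrated under $\mathbb P_P$. The next two lemmas quantify these properties.

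The first uses the geometric Brascamp–Lieb inequality [2]. It states that if finitely many unit vectors $u_i\in\mathbb R^k$ and weights $c_i>0$ satisfy $\sum_ic_iu_iu_i^\top=I$, then for nonnegative integrable $f_i$,
$$\int_{\mathbb R^k}\prod_if_i(x\cdot u_i)^{c_i}\,dx\le\prod_i\Big(\int_{\mathbb R}f_i\Big)^{c_i}.$$

**Lemma A.4.** *Let $\zeta_1,\dots,\zeta_n$ be i.i.d. in the unit ball of $\mathbb R^k$, and let $\Sigma=I+n\,{\rm Cov}(\zeta_1)$. There is a matrix $\Gamma\succeq I$ with ${\rm tr}\,\Gamma\le5k$ such that, for an independent $Z\sim N(0,\Gamma)$, the density of $\sum_j\zeta_j+Z$ is at most $C^k(\det\Sigma)^{-1/2}$.*

*Proof.* Let $\mathcal M$ be $n/2$ times the law of the difference of two independent copies of $\zeta_1$, plus a unit mass at each standard basis vector. Then $\mathcal M$ is supported on $\{|v|\le2\}$, and $\int vv^\top d\mathcal M=\Sigma$. Put
$$\lambda(v)=v^\top\Sigma^{-1}v,\qquad\Gamma=I+\int\lambda(v)\,vv^\top d\mathcal M.$$
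Since $\int\lambda\,d\mathcal M=k$, we have ${\rm tr}\,\Gamma\le5k$. By the inequalities $x\le e^{x-1}$ and $1-\cos s\le s^2/2$, the characteristic function of $\sum_j\zeta_j+Z$ has modulus at most
$$\varphi(t)=\exp\Big(-\int\Big\{1-\cos(t\cdot v)+\tfrac12\lambda(v)(t\cdot v)^2\Big\}\,\mathcal M(dv)\Big).$$

By Fourier inversion, it suffices to prove $\int\varphi\le C^k(\det\Sigma)^{-1/2}$. By weak approximation and Fatou's lemma, we may assume that $\mathcal M$ has finite support, and we may drop any atom at zero. Substitute $t=\Sigma^{-1/2}x$ and apply the Brascamp–Lieb inequality with
$$u_v=\frac{\Sigma^{-1/2}v}{\sqrt\lambda},\qquad c_v=\lambda\,\mathcal M(\{v\}),\qquad f_v(z)=\exp\Big(-\frac{1-\cos(\sqrt\lambda z)}\lambda-\frac{\lambda z^2}2\Big),$$
where $\lambda=\lambda(v)$. On $[-\pi,\pi]$ we have $1-\cos s\ge s^2/5$. Splitting the line into periods therefore gives
$$\int f_v=\lambda^{-1/2}\int e^{-(1-\cos s)/\lambda-s^2/2}\,ds\lesssim\lambda^{-1/2}\int e^{-s^2/(5\lambda)}\,ds\lesssim1.$$
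As $\sum_vc_v=k$, the bound follows. $\square$

**Lemma A.5.** *Let $\xi_i$ be finitely many independent vectors in $\mathbb R^k$ with $|\xi_i|\le2$ and $\sum_i\mathbb E|\xi_i|^2\le2k$. Let $Z\sim N(0,\Gamma)$ be independent of them, with $\Gamma\succeq I$ and ${\rm tr}\,\Gamma\le5k$. Then the density $p$ of $W=\sum_i\xi_i+Z$ satisfies $\int\sqrt p\le C^k$.*

*Proof.* Let $J(s)=\sup_t\{t\cdot s-\log\mathbb Ee^{t\cdot W}\}$. This function is convex and vanishes at $s_0=\mathbb EW$. Fix $s$. Because of the Gaussian term, the supremum is attained at some $t$. Tilt the joint law of the summands by $e^{t\cdot W}$, and write $\mathbb E_t$ for the tilted expectation. Then $\mathbb E_tW=s$, and the divergence from the original law is $J(s)$. The summands remain independent, and $Z$ remains Gaussian with covariance $\Gamma$.

The tilted density of $W$ is therefore at most 1. Its value at $s$ is $e^{J(s)}p(s)$, so $p\le e^{-J}$. Next, (A.1) and the bound $e^x\le1+14x$ on $[0,4]$ give
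$$\mathbb E_t|W-s|^2\le5k+\mathbb E_t\sum_i|\xi_i|^2\le5k+J(s)+\sum_i\log\mathbb Ee^{|\xi_i|^2}\le J(s)+33k.$$
Applying (A.1) again, we get $\mathbb Ee^{-|W-s|^2}\ge e^{-2J(s)-33k}$. Integration over $s$ shows that $\int e^{-2J}\le C^k$. Finally, convexity gives $J(s_0+4v)\ge4J(s_0+v)$, and hence
$$\int\sqrt p\le\int e^{-J/2}\le4^k\int e^{-2J}.\qquad\square$$

**Lemma A.6.** *There is $Q$ with $Q_1/2\le Q\le Q_1$ and $m(1-|Q|)+\Delta(Q)\lesssim B\wedge m$.*

*Proof.* If $B>m$, take $Q=Q_1/2$. Its singular values are at most $1/2$, so Lemma A.2 and (3.1) give $\Delta(Q)\lesssim\Phi\lesssim m$. It therefore suffices to find $Q$ whose cost is $\lesssim B$. Recall that $\Phi\lesssim B$ by Theorem 3.1.

Let $s_j,\phi_j,\psi_j$ be the singular system of $T_{Q_1}$, and let $k$ be the number of $j$ with $\sqrt\alpha s_j>1/2$. Lemma A.2 gives $k\lesssim\Phi$. If $k=0$, then $\Delta(Q_1)\lesssim\Phi$, and we take $Q=Q_1$. Assume $k\ge1$, and put
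$$\boldsymbol\phi=(\phi_j)_{j\le k},\qquad\boldsymbol\psi=(\psi_j)_{j\le k},\qquad A_0=2\,{\rm diag}(1-\sqrt\alpha s_j)_{j\le k}.$$
For $z\in\mathbb R^k$, let $u_z=(z\cdot\boldsymbol\phi,z\cdot\boldsymbol\psi)$. Then $\|u_z\|^2=2|z|^2$ and $V_{Q_1}(u_z)=z^\top A_0z$.

**Step 1.** We choose the weights. For measurable $w:\mathcal Y\to[0,1]$, let $A(w)=A_0+\int w\,\boldsymbol\psi\boldsymbol\psi^\top d\nu\preceq2I$. The functional
$$n_2\int w\,d\nu-\log\det A(w)$$
is finite at $w=1$ and is lower semicontinuous on a weak-$*$ compact subset of $L^\infty(\nu)$. Let $w$ be a minimizer. Then $A=A(w)$ is invertible. Put
$$\mathbf a=A^{-1/2}\boldsymbol\phi/\sqrt{n_1},\qquad\mathbf b=A^{-1/2}\boldsymbol\psi/\sqrt{n_2}.$$
The first-order condition is $\int(w'-w)(1-|\mathbf b|^2)\,d\nu\ge0$ for every admissible $w'$. Thus $w=1$ almost everywhere on $\{|\mathbf b|>1\}$, and $w=0$ almost everywhere on $\{|\mathbf b|<1\}$. Together with $A\succeq\int w\,\boldsymbol\psi\boldsymbol\psi^\top d\nu$, this gives
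$$n_2\int w\,\mathbf b\mathbf b^\top d\nu\preceq I,\qquad n_2\int w\,d\nu\le n_2\int w|\mathbf b|^2d\nu\le k.\tag{A.7}$$

**Step 2.** We bound $\det A$ from below. Let $\Pi$ be the projection onto the unit ball of $\mathbb R^k$, and set
$$S=\sum_i\Pi\mathbf a(X_i)-\sum_j\Pi\mathbf b(Y_j).$$
Under $\mathbb P_P$, $S$ is distributed as a sum of independent vectors of norm at most 2, one for each linked pair and each unlinked point. The map $\Pi$ is 1-Lipschitz and fixes zero. By (A.2) and Lemma A.3, the second moments of these vectors add up to at most
$$\sum_{j\le k}V_P(u_{A^{-1/2}e_j})\le2\,{\rm tr}(A^{-1}A_0)\le2k,$$
where $e_1,\dots,e_k$ is the standard basis.

Next, the remainder $\mathbf d=\mathbf b-\Pi\mathbf b$ vanishes where $w<1$ and satisfies $\mathbf d\mathbf d^\top\preceq w\,\mathbf b\mathbf b^\top$. By (A.7),
$$A^{-1}=n_2\,{\rm Cov}_\nu(\mathbf b)\preceq2\big\{I+n_2\,{\rm Cov}_\nu(\Pi\mathbf b)\big\}.$$
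Take $Z$ from Lemma A.4, applied to $\zeta_j=-\Pi\mathbf b(Y_j)$. Let $p_0$ and $p_1$ be the densities of $S+Z$ under $\mathbb P_\pi$ and $\mathbb P_P$. Under $\mathbb P_\pi$ the sum over $i$ is independent of the rest, so $\sup p_0\le C^k(\det A)^{1/2}$. Lemma A.5 now gives
$$e^{-B}\le\int\sqrt{p_0p_1}\le C^k(\det A)^{1/4}.$$
Hence
$$-\log\det A\le4B+Ck\lesssim B.\tag{A.8}$$

**Step 3.** Put $Q=(1-w/2)Q_1$. By Lemma A.2 and (A.7), $m(1-|Q|)\lesssim\Phi+k\lesssim B$. Averaging the two bounds of Lemma A.3 gives
$$4V_Q(u)\ge V_{Q_1}(u)+\int w\psi^2d\nu.$$
Write $u=u_z+u'$, with $u'$ orthogonal to $(\phi_j,\psi_j)$ for all $j\le k$. By the choice of $k$ and the inequality $(a+b)^2\ge a^2/2-b^2$,
$$V_{Q_1}(u)\ge z^\top A_0z+\tfrac12\|u'\|^2,\qquad\tfrac14\int w\psi^2d\nu\ge\tfrac18\int w\,(z\cdot\boldsymbol\psi)^2d\nu-\tfrac14\|u'\|^2.$$
Therefore
$$V_Q(u)\ge\tfrac1{32}z^\top Az+\tfrac1{16}\|u'\|^2.$$

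Let $a_1\le\dots\le a_k\le2$ be the eigenvalues of $A$. By the min–max principle, $1-\sqrt\alpha s_j(Q)$ is at least $a_j/64$ for $j\le k$, and at least $1/16$ for $j>k$. The same lower bounds hold for $1-\alpha s_j(Q)^2$. Consequently,
$$\Delta(Q)\le-\log\det A+k\log64+16\alpha\|T_Q\|_{\rm HS}^2\lesssim B,$$
by (A.8), Lemma A.2 and $1\le k\lesssim\Phi\lesssim B$. $\square$

*Proof of Theorem 4.1.* The first inequality follows from Lemma A.6. For the second, let $Q\le P$ satisfy $\Delta(Q)<\infty$, and put $\eta=1-|Q|$. If $\eta>1/2$, then $B\wedge m\le2m\eta$.

Otherwise, take $P'$ and $L'$ from Lemma A.1. Both $P$ and $P'$ dominate $Q/(1+\eta)$. Revealing the matching thus gives
$$B(P,P')\le m\log\frac{1+\eta}{1-\eta}\le3m\eta.$$
With $L=d\mathbb P_P/d\mathbb P_\pi$, Hölder's inequality gives
$$\mathbb E_\pi\sqrt{LL'}\le(\mathbb E_\pi L)^{1/4}\,(\mathbb E_\pi\sqrt L)^{1/2}\,(\mathbb E_\pi L'^2)^{1/4}.$$
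Hence $B\le2B(P,P')+\Delta(Q)/2\le6m\eta+\Delta(Q)/2$. Taking the infimum over $Q$ completes the proof. $\square$

### A.5 Proofs of Proposition 4.1 and Corollary 4.1

*Proof of Proposition 4.1.* Theorem 3.1, (3.1) and Theorem 4.1 give $\Phi\lesssim B\wedge m\lesssim\Psi$. Since $-\log(1-x)\le x\log(e/(1-x))$ on $[0,1)$, whenever $\alpha\|T_Q\|^2<1$ we have
$$\Delta(Q)\le\alpha\|T_Q\|_{\rm HS}^2\,\log\frac e{1-\alpha\|T_Q\|^2}.\tag{A.9}$$
We apply this to $Q_1$ and use Lemma A.2. If $\Phi$ is below a small universal constant, then $\alpha\|T_{Q_1}\|^2\le1/2$, so $\Psi\lesssim\Phi$. This proves the first claim. For the last claim, Lemma A.3 gives
$$1-\alpha\|T_{Q_1}\|^2\ge1-\sqrt\alpha\|T_{Q_1}\|\ge\tfrac12(1-\sqrt\alpha\rho)\ge\tfrac14(1-\alpha\rho^2).\qquad\square$$

*Proof of Corollary 4.1.* We have $B\wedge1\asymp\Phi\wedge1$, so (a) follows from (2.1).

As an integral against $\pi$, $\Phi'$ has integrand $\alpha\ell^2\wedge m\ell$. This is comparable to the integrand in (3.1) where $\ell\ge2$, and both are at most $4\alpha$ elsewhere. Thus
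$$\Phi+\alpha\asymp\Phi'+\alpha.\tag{A.10}$$
Part (b) follows from this, Theorem 4.1 and Proposition 4.1.

For (c), Theorem 4.1 shows that $\liminf\mathcal E>0$ is equivalent to $\Psi=O(1)$. If $\Psi=O(1)$, then $\Phi=O(1)$, and near-minimizers $Q$ have the stated properties. Conversely, given such $Q$, let $Q'=Q\wedge Q_1$. By Lemma A.2, $m(1-|Q'|)$ and $\alpha\|T_{Q'}\|_{\rm HS}^2$ are bounded. By Lemma A.3, $\limsup\alpha\|T_{Q'}\|^2<1$. Then (A.9) gives $\Psi=O(1)$. $\square$

### A.6 Proof of Theorem 4.2

We have $I(X;Y)={\rm KL}(\mathbb P_P\|\mathbb P_\pi)\ge2B\gtrsim\Psi$, by Jensen's inequality and Theorem 4.1. Since each sample has independent coordinates, the chain rule also gives
$$I(X;Y)\ge\sum_jI(X;Y_j)\ge\sum_{i,j}I(X_i;Y_j).$$
This proves the lower bound.

For the upper bound, take $Q$ from Lemma A.6 and $P'$ from Lemma A.1. With $\eta=1-|Q|$, Theorem 4.1 gives $m\eta+\Delta(Q)\lesssim\Psi$. Apply (A.1) to $\log L'$ with reference law $\mathbb P_{P'}$, and then reveal the matching. This gives
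$$I(X;Y)\le2\,{\rm KL}(\mathbb P_P\|\mathbb P_{P'})+\log\mathbb E_\pi L'^2\le2m\,{\rm KL}(P\|P')+\Delta(Q).$$

Let $z=dQ/dP$, so that $\ell_1/(2\ell)\le z\le1$. Since $P'\ge Q/(1+\eta)$,
$${\rm KL}(P\|P')\le\eta+\int\log(1/z)\,dP.$$
Where $\ell\le2(1+1/\kappa)$, we have $z\ge1/4$ and $\log(1/z)\le4(1-z)$. This region contributes at most $4\eta$ to the integral. Elsewhere $g\ge3$ and $\kappa\ell\le g$, so
$$m\ell\log(1/z)\le n_1n_2\,g\log(2g)\lesssim n_1n_2\,(g\log g-g+1).$$
The last expression is nonnegative everywhere, and its integral against $\pi$ is $n_1n_2\int g\log g\,d\pi$. $\square$

### A.7 Proof of Corollary 5.1

Diagonalizing the covariance of each coordinate pair shows that, under $P$, $\ell=\sigma^{-d}e^{\rho W}$. Here $W$ is the difference of two independent ${\rm Gamma}(d/2,1)$ variables. Hence
$$\int\ell^t\,dP=(1-\rho^2)^{-dt/2}(1-t^2\rho^2)^{-d/2}\qquad(|t|\rho<1).\tag{A.11}$$

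(a) If $\Phi'\to\infty$, then (A.10) and Theorem 3.1 give strong detection. Suppose instead that $\Phi'$ is bounded along a subsequence. If $\alpha\rho^2\to1$ along a further subsequence, then (A.11) with $t=-1/2$ shows that $\ell\to\infty$ in $P$-probability. This would force $\Phi'\to\infty$. Thus $\limsup\alpha\rho^2<1$ on the subsequence, and Corollary 4.1(b) rules out strong detection.

(b) In this part, constants may depend on $d$. Put $a=\alpha\sigma^{-d}$, so that $\Phi'=\mathbb E[ae^{\rho W}\wedge m]$. We compare $\Phi'$ with the expression in (b) along subsequences. If $\limsup\rho<1$, both are bounded, by (A.11) with $t=1$. If $a\to\infty$, both diverge.

It remains to consider $\rho\to1$ and $a=O(1)$. Put $R=\rho^{-1}\log(m/a)\to\infty$. The density of $W$ is of order $w^{d/2-1}e^{-w}$ for $w\ge1$. The contributions of $W<1$ and $W>R$ to $\Phi'$ are at most constant multiples of those of $[1,2]$ and $[R-1,R]$. Therefore
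$$\Phi'\asymp a\int_1^Rw^{d/2-1}e^{-(1-\rho)w}\,dw\asymp a\,(\sigma^{-2}\wedge R)^{d/2}.$$
Eventually $R\asymp\log m+\log_+(1/a)$, and $a(\log_+(1/a))^{d/2}$ is bounded. Replacing $R$ with $\log m$ therefore does not affect divergence.

(c) By (A.11), $\log\int\ell^t\,dP/\log N\to\tau(t+t^2)/2$ for every real $t$. By the Gärtner–Ellis theorem, $\log\ell/\log N$ satisfies a large deviation principle under $P$, with speed $\log N$ and rate function $(z-\tau/2)^2/(2\tau)$. Since $\Phi'=m\int\min(\ell/N,1)\,dP$, Varadhan's lemma gives
$$\frac{\log\Phi'}{\log N}\to\beta+\sup_z\Big\{\min(z-1,0)-\frac{(z-\tau/2)^2}{2\tau}\Big\}=\begin{cases}\beta+\tau-1,&\tau\le2/3,\\[2pt]\beta-\dfrac{(1-\tau/2)^2}{2\tau},&2/3\le\tau\le2,\\[4pt]\beta,&\tau\ge2.\end{cases}$$
This limit is positive for $\tau>\tau^*(\beta)$ and negative for $\tau<\tau^*(\beta)$. In the first case, (a) applies. In the second, $\alpha=m/N\to0$ and (A.10) give $\Phi\to0$, so $\mathcal E\to1$ by Corollary 4.1(a). $\square$
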